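\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Sharp $L_p$-Gaussian inequalities]{Sharp $L_p$-Brunn-Minkowski and isoperimetric inequalities in Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L_p$-Gaussian Minkowski problem, Brunn-Minkowski inequality, Ehrhard inequality, isoperimetric inequality, curvature flow}
\subjclass[2020]{52A40, 52A38, 53E10, 35J96.}

\begin{abstract}
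Let $r(K)$ be the radius of the centered ball with the same Gaussian volume as $K$. We prove that for $p\geq3$ the function $r^p$ is concave under $L_p$-addition of convex bodies containing the origin. No symmetry is assumed. Balls give equality, and the inequalities of Ehrhard and Firey are limiting cases. We also show that balls minimize the $L_p$-Gaussian surface area at every given Gaussian volume when $p\geq2$, and that this fails for $1\leq p<2$. For the $L_p$-Gaussian Minkowski problem we deduce the optimal mass bound for existence when $p\geq2$, and the optimal volume bound for uniqueness when $p\geq3$.
\end{abstract}
\maketitle

\section{Introduction}

For $p\geq1$ and convex bodies $K,L\subset\rn$ containing the origin, Firey \cite{F} defined the combination $(1-\lambda)\cdot K+_p\lambda\cdot L$ by its support function $((1-\lambda)h_K^p+\lambda h_L^p)^{1/p}$. He proved that $V^{p/n}$ is concave under this operation, where $V$ is the volume. Two centered balls give equality, so the inequality also solves the corresponding isoperimetric problem. Lutwak \cite{Lut} built the theory of the $L_p$-Minkowski problem on it.

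Huang, Xi and Zhao \cite{HXZ} studied the Minkowski problem for the Gaussian volume
\[
\gamma_n(K)=(2\pi)^{-n/2}\int_Ke^{-|x|^2/2}dx.
\]
Liu \cite{Liu} introduced its $L_p$ version. Let $\kno$ be the class of convex bodies with the origin in their interior. The $L_p$-Gaussian surface area measure of $K\in\kno$ is
\[
S_{p,\gamma_n,K}(E)=(2\pi)^{-n/2}\int_{\nu_K^{-1}(E)}(x\cdot\nu_K(x))^{1-p}e^{-|x|^2/2}d\mathcal H^{n-1}(x),
\]
where $\nu_K$ is the Gauss map. The $L_p$-Gaussian Minkowski problem asks {\it which measures $\mu$ on $\sn$ are of this form, and to what extent $\mu$ determines $K$.}

For $p\geq1$, Liu proved uniqueness among bodies with $\gamma_n(K)\geq\frac12$, and existence for even measures with total mass $|\mu|$ below a bound of order $n^{-p/2}$. The obstacle singled out in \cite{Liu} is the absence of an $L_p$-Gaussian isoperimetric inequality for general convex bodies. Feng, Hu and Xu \cite{FHX} removed evenness by means of a non-sharp inequality, with a bound of order $n^{1-p}$. Solutions of small volume and other densities were treated in \cite{CHLZ,T,LLT}.

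What this theory lacks is a counterpart of Firey's inequality. In its place one uses Ehrhard's inequality \cite{E}, that is, the concavity of $\Phi^{-1}\circ\gamma_n$ under Minkowski addition, where $\Phi$ is the standard normal distribution function. Ehrhard's inequality does not involve $n$ or $p$, and it is strict for any two distinct convex bodies. Gardner and Zvavitch \cite{GZ} asked whether $\gamma_n^{1/n}$ is concave. This is true for symmetric bodies \cite{EM} and false in $\kno$ \cite{NT}; for other exponents and other additions see \cite{KL,Y,HKL}. An optimal Ehrhard-type inequality for symmetric sets was conjectured by Livshyts \cite{Liv}.

We show that Firey's inequality has an exact Gaussian counterpart, which needs no symmetry. Throughout, $n\geq2$ and $B$ is the unit ball. Define the {\it Gaussian radius} $r(K)$ by
\[
\gamma_n(r(K)B)=\gamma_n(K).
\]

\begin{thm}[\bf Brunn-Minkowski inequality]\label{BM}
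Let $p\geq3$, $K,L\in\kno$ and $0<\lambda<1$. Then
\begin{equation}\label{main}
r\big((1-\lambda)\cdot K+_p\lambda\cdot L\big)^p\geq(1-\lambda)\,r(K)^p+\lambda\, r(L)^p,
\end{equation}
with equality if and only if $K=L$ or both bodies are centered balls. The same holds for $2<p<3$ if $K$ and $L$ contain $(p-2)^{-1/2}B$. For $1\leq p<2$ the inequality is false, even among bodies containing any prescribed ball.
\end{thm}

Applying \eqref{main} to $\varepsilon K,\varepsilon L$ and letting $\varepsilon\to0$ gives Firey's inequality for $p\geq3$. Letting $n\to\infty$, with any one fixed $p\geq3$, gives Ehrhard's inequality for convex bodies and ordinary Minkowski addition (Section~\ref{SubE}).

For the isoperimetric problem we obtain the full range of exponents. Put
\[
\sigma_p(r)=|S_{p,\gamma_n,rB}|=(2\pi)^{-n/2}\mathcal H^{n-1}(\sn)\,r^{n-p}e^{-r^2/2}.
\]

\begin{thm}[\bf Isoperimetric inequality]\label{Iso}
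Let $p\geq2$ and $K\in\kno$. Then
\begin{equation}\label{iso}
|S_{p,\gamma_n,K}|\geq\sigma_p(r(K)),
\end{equation}
with equality if and only if $K$ is a centered ball. For $1\leq p<2$ the inequality is false in every dimension.
\end{thm}

These inequalities give the optimal forms of the uniqueness and existence theorems of \cite{Liu,FHX}. As in the non-even $L_p$-Minkowski problem \cite{CW,HLYZ}, we allow the origin to lie on the boundary. We call a convex body $K\ni o$ a {\it weak solution} for $\mu$ if
\[
dS_{\gamma_n,K}=h_K^{p-1}d\mu,\qquad\text{where } S_{\gamma_n,K}=S_{1,\gamma_n,K}.
\]
For $K\in\kno$ this means $S_{p,\gamma_n,K}=\mu$. We will see that a weak solution belongs to $\kno$ whenever $\mu$ is even or $\gamma_n(K)\geq\frac12$.

\begin{thm}[\bf Uniqueness]\label{Uni}
Let $p\geq3$, and let $K,L$ be weak solutions for the same finite measure. If $r(K)^2\geq n-p$ and $r(L)^2\geq n-p$, then $K=L$. For $p<n$ the number $n-p$ cannot be decreased.
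\end{thm}

The hypothesis is weaker than $\gamma_n\geq\frac12$, since the Gaussian median of $|x|^2$ exceeds $n-1$. For $p<n$, the function $\sigma_p$ increases from $0$ to
\[
M_{n,p}=\sigma_p(\sqrt{n-p})
\]
and then decreases to $0$. For fixed $p$ we have $M_{n,p}\sim\pi^{-1/2}n^{(1-p)/2}$ as $n\to\infty$.

\begin{thm}[\bf Existence of weak solutions]\label{Exi}
Let $2\leq p<n$. Let $\mu$ be a finite Borel measure on $\sn$, not concentrated on a closed hemisphere, with $|\mu|\leq M_{n,p}$. Let $r_-\leq r_+$ be the roots of $\sigma_p(r)=|\mu|$. Then there are weak solutions $K_-,K_+$ with
\[
r(K_-)\leq r_-,\qquad r(K_+)\geq r_+,
\]
and there is none with $r_-<r(K)<r_+$. For $p\geq3$ the solution $K_+$ is unique. The uniform measure of any mass greater than $M_{n,p}$ has no weak solution.
\end{thm}

We do not know whether \eqref{main} holds on all of $\kno$ for $2\leq p<3$. For $n=p=2$ it does, by H\"older's inequality. Indeed, $e^{-r(K)^2/2}$ is then the mean of $e^{-\rho_K^2/2}$ over the circle, and the radial function of the combination satisfies $\rho^2\geq(1-\lambda)\rho_K^2+\lambda\rho_L^2$.

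Following Colesanti \cite{Co} and Kolesnikov and Milman \cite{KM}, we write \eqref{main} as a bound for a second variation. This bound has a best constant $\Lambda(K)$ at each smooth body $K$. The main point of the paper is that $\Lambda(K)$ increases along a curvature flow which preserves $\gamma_n$ and converges to a ball. The exact formula is Theorem~\ref{Mon}. For $p\geq3$ the flow is a Gaussian version of the flow of Guan and Li \cite{GL}; see \cite{PY} for other weighted versions. The idea of carrying concavity along a diffusion goes back to Borell's proof of Ehrhard's inequality \cite{Bo}. Theorem~\ref{Iso} is proved by a nonlinear flow argument of Bakry-\'Emery type, as in \cite{DEL}, and identity \eqref{boch} is a weighted form of Milman's centro-affine Bochner formula \cite{M}. We use the log-concavity of $\gamma_n$, but not Ehrhard's inequality.

Section~\ref{SecP} collects the variational formulas, and Section~\ref{SecF} constructs the flows. Theorems~\ref{Iso} and \ref{BM} are proved in Sections~\ref{SecI} and \ref{SecB}. Sections~\ref{SecU} and \ref{SecE} treat uniqueness and existence.

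\section{$L_p$-Gaussian surface area and its variation}\label{SecP}

We refer to Schneider \cite{Sch} for convex bodies. For $f\in C(\sn)$, let $[f]=\{x:x\cdot v\leq f(v)\text{ for all }v\in\sn\}$ be the Wulff shape. If $K$ is a convex body, $g\in C(\sn)$, and $f_t=h_K+tg+o(t)$ in $C(\sn)$, then
\begin{equation}\label{first}
\frac d{dt}\Big|_{t=0}\gamma_n([f_t])=\int_{\sn}g\,dS_{\gamma_n,K}.
\end{equation}
For $K\in\kno$ this is proved in \cite{HXZ}. The formula holds for every continuous density \cite{KrL}, so by translation the position of the origin is irrelevant. The measures $dS_{p,\gamma_n,K}=h_K^{1-p}dS_{\gamma_n,K}$ are weakly continuous on $\kno$ \cite{HXZ,Liu}.

Since $\gamma_n$ is log-concave, \eqref{first} gives, for all convex bodies $K,L$,
\begin{equation}\label{logc}
\gamma_n(K)\log\frac{\gamma_n(L)}{\gamma_n(K)}\leq\int_{\sn}(h_L-h_K)\,dS_{\gamma_n,K}.
\end{equation}

\begin{lem}\label{strict}
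Let $p>1$ and $0<\lambda<1$. If $K\neq L$ are convex bodies containing the origin and $\gamma_n(K)=\gamma_n(L)$, then $\gamma_n((1-\lambda)\cdot K+_p\lambda\cdot L)>\gamma_n(K)$.
\end{lem}
\begin{proof}
By the strict inequality between power means, the $L_p$-combination strictly contains $(1-\lambda)K+\lambda L$. The latter has Gaussian volume at least $\gamma_n(K)$ by log-concavity.
\end{proof}

Write $\omega=\omega_K=h_KS_{\gamma_n,K}$. The divergence theorem gives
\begin{equation}\label{mass}
|\omega_K|=\int_K(n-|x|^2)\,d\gamma_n\leq n.
\end{equation}
With $r=r(K)$, we measure the distance from $K$ to the ball by
\begin{equation}\label{D}
D(K)=\sigma_0(r)-|\omega_K|=\int_K|x|^2d\gamma_n-\int_{rB}|x|^2d\gamma_n=\int_{K\triangle rB}\big||x|^2-r^2\big|\,d\gamma_n.
\end{equation}
The function $D$ is continuous and nonnegative, and it vanishes only at centered balls.

For $0<a<b$, let $\cS(a,b)$ be the class of bodies with $aB\subset K\subset bB$ such that $h=h_K$ is smooth and $W=\nabla^2h+hI>0$. Here $\nabla$ is the covariant derivative on $\sn$. Every convex body containing $aB$ is a limit of bodies in $\cS(a,b)$, for some $b$: average $h$ over rotations with a smooth weight, and add a small constant.

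For $K\in\cS(a,b)$ put
\[
y=\nabla\log h,\qquad R=hW^{-1}=(\nabla^2\log h+y\otimes y+I)^{-1}.
\]
The boundary point with normal $v$ is $x=h(v+y)$. The differential of $v\mapsto x$ is $W$, and
\begin{equation}\label{basic}
\begin{gathered}
|x|^2=h^2(1+|y|^2),\qquad |y|\leq b/a,\qquad \nabla|x|^2=2h^2R^{-1}y,\\
d\omega=(2\pi)^{-n/2}e^{-|x|^2/2}h^n\det(R^{-1})\,dv.
\end{gathered}
\end{equation}
For a symmetric matrix $A$ we write $A(\xi,\xi')=A\xi\cdot\xi'$. The divergence with respect to $\omega$ is defined by $\int\zeta\dv_\omega X\,d\omega=-\int X\cdot\nabla\zeta\,d\omega$. Integrals without a domain are over $\sn$. For $\eta\in C^\infty(\sn)$ set
\begin{align*}
N_\eta&=\nabla^2\eta+y\otimes\nabla\eta+\nabla\eta\otimes y,\\
\Delta_K\eta&=\tr(RN_\eta)-h^2y\cdot\nabla\eta,\\
\cA_p\eta&=\Delta_K\eta+(n-p-|x|^2)\eta.
\end{align*}
The matrix $RN_\eta$ is similar to a symmetric matrix, so its eigenvalues are real.

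\begin{lem}[\bf Variational formulas]\label{var}
We have
\begin{equation}\label{divform}
\Delta_K\eta=\dv_\omega(R\nabla\eta).
\end{equation}
In particular $\cA_p$ is symmetric in $L^2(\omega)$. Under a smooth variation of $K$ in which $\log h$ has derivative $\eta$,
\begin{equation}\label{dots}
\dot y=\nabla\eta,\qquad\dot R=-RN_\eta R,\qquad\frac d{dt}(h^{-p}\omega)=(\cA_p\eta)\,h^{-p}\omega.
\end{equation}
Moreover,
\begin{equation}\label{boch}
\dv_\omega(RN_\eta R\nabla\eta)=\tr(RN_\eta RN_\eta)+R(\nabla\eta,\nabla\cA_2\eta)+h^2(\nabla\eta+2\eta y)\cdot\nabla\eta.
\end{equation}
\end{lem}
\begin{proof}
The product of $R$ and the density of $\omega$ is a constant times $e^{-|x|^2/2}h^2\operatorname{cof}W$. The cofactor matrix of $W$ is divergence free, so \eqref{divform} follows from \eqref{basic}. The derivative of $R^{-1}$ is $N_\eta$, and that of $|x|^2/2$ is $\eta|x|^2+h^2y\cdot\nabla\eta$. This gives \eqref{dots}.

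Now fix $\zeta\in C^\infty(\sn)$ and differentiate the identity $\tr(RN_\zeta)-h^2y\cdot\nabla\zeta=\dv_\omega(R\nabla\zeta)$ along the variation. Since $\dot\omega=(\cA_0\eta)\omega$, we get
\begin{multline*}
-\tr(RN_\eta RN_\zeta)+2R(\nabla\eta,\nabla\zeta)-h^2(\nabla\eta+2\eta y)\cdot\nabla\zeta\\
=-\dv_\omega(RN_\eta R\nabla\zeta)+R(\nabla\zeta,\nabla\cA_0\eta).
\end{multline*}
Take $\zeta=\eta$ and use $\cA_2=\cA_0-2$ to obtain \eqref{boch}.
\end{proof}

\begin{lem}\label{poin}
There is $C=C(n,a,b)$ such that, for $K\in\cS(a,b)$ and $\eta\in C^\infty(\sn)$ with $\omega$-mean $\bar\eta$,
\[
\int(\eta-\bar\eta)^2d\omega\leq C\int|R\nabla\eta|^2d\omega,\qquad D(K)\leq C\int|y|^2d\omega.
\]
\end{lem}
\begin{proof}
Let $\rho$ be the radial function of $K$. The map $u\mapsto\rho(u)u$ from $\sn$ to $\partial K$ is bi-Lipschitz, with constants depending only on $a,b$. In this parametrization $d\omega=(2\pi)^{-n/2}\rho^ne^{-\rho^2/2}du$, which is comparable to $du$. The gradient of $\eta\circ\nu_K$ along $\partial K$ is $h^{-1}R\nabla\eta$. Hence the first inequality follows from the Poincar\'e inequality on $\sn$.

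Let $F(s)=\int_0^st^{n-1}e^{-t^2/2}dt$ and $r=r(K)$. The mean of $F(\rho)$ over $\sn$ is $F(r)$. By \eqref{D} and the Poincar\'e inequality,
\[
D(K)\leq C\int(\rho-r)^2du\leq C\int(F(\rho)-F(r))^2du\leq C\int|\nabla\log\rho|^2du.
\]
Finally, $|\nabla\log\rho|=|y|$ at corresponding points, since both equal the tangent of the angle between $x$ and the normal.
\end{proof}

\section{Flows preserving the Gaussian volume}\label{SecF}

For $m\in\{0,1\}$ consider the equation
\begin{equation}\label{flow}
\partial_\tau\log h=\dv_\omega(h^{-1-m}Ry).
\end{equation}
Since $N_{\log h}=R^{-1}-I+y\otimes y$, formula \eqref{divform} gives
\begin{equation}\label{G}
\dv_\omega(h^{-1-m}Ry)=h^{-1-m}G,\qquad G=n-1-\tr R-mR(y,y)-h^2|y|^2.
\end{equation}
If $m=0$ and the last term of $G$ is omitted, this is the flow of \cite{GL}.

\begin{thm}[\bf Existence and convergence]\label{Flow}
For $K\in\cS(a,b)$, equation \eqref{flow} has a smooth solution $K_\tau\in\cS(a,b)$, $0\leq\tau<\infty$, with $K_0=K$. The Gaussian volume is constant,
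\begin{equation}\label{dD}
\frac d{d\tau}D(K_\tau)=-2\int h^{1-m}|y|^2d\omega,
\end{equation}
and $h_{K_\tau}\to r(K)$ in $C^\infty(\sn)$ as $\tau\to\infty$.
\end{thm}
\begin{proof}
{\it Step 1: estimates for the radial function.} Put $\varphi=\log\rho$. At corresponding points we have $\partial_\tau\varphi=\partial_\tau\log h$ and $h=e^\varphi(1+|\nabla\varphi|^2)^{-1/2}$. The vector field $Ry$ corresponds on $\partial K$ to $hy$, the tangential part of $x$. In radial coordinates this field is $\nabla\varphi/(1+|\nabla\varphi|^2)$. Thus \eqref{flow} becomes
\begin{equation}\label{radial}
\partial_\tau\varphi=\frac1{\psi(\varphi)}\dv\Big(\psi(\varphi)e^{-(1+m)\varphi}(1+|\nabla\varphi|^2)^{\frac{m-1}2}\nabla\varphi\Big),
\end{equation}
where $\psi(\varphi)=\exp(n\varphi-e^{2\varphi}/2)$.

This equation is quasilinear and parabolic, so it has a smooth solution for a short time. Let $[0,T)$ be the maximal interval on which the solution is smooth and the hypersurface has positive curvature. Constants solve \eqref{radial}, so $a\leq\rho\leq b$ by the maximum principle. Convexity then gives $|\nabla\varphi|\leq b/a$, and the equation is uniformly parabolic. The H\"older gradient estimate and the Schauder estimates \cite[Chapters XII and IV]{Lie} bound all derivatives of $\varphi$, uniformly on $[0,T)$. In particular $W^{-1}\leq CI$. In this proof $C$ may depend on $K$, but not on $\tau$.

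{\it Step 2: the curvature stays positive.} The support function solves $\partial_\tau h=\cF(h)$, where
\[
\cF(h)=h^{-m}(n-1-|\nabla h|^2)-h^{1-m}\tr W^{-1}-mW^{-1}(y,y).
\]
We claim that for every smooth $f$,
\begin{equation}\label{semi}
\cF''(h)[f,f]=\frac{d^2}{dt^2}\Big|_{t=0}\cF(h+tf)\leq C(f^2+|f||\nabla f|).
\end{equation}
The first term of $\cF$ contributes $-2h^{-m}|\nabla f|^2+O(f^2+|f||\nabla f|)$. If $m=0$, put $E=W^{-1/2}(\nabla^2f+fI)W^{-1/2}$. The remaining term contributes
\[
\tr\big(W^{-1}(2fE-2hE^2)\big)\leq\frac{f^2}{2h}\tr W^{-1}.
\]
If $m=1$, the remaining terms $-\tr W^{-1}-W^{-1}(y,y)$ are jointly concave in $(W,y)$, and $W$ is affine in $t$. So their contribution is at most $-2W^{-1}(y,\ddot y)$, where $\ddot y=-\nabla(f^2/h^2)$. This proves \eqref{semi}.

Let $X_\alpha$ be the standard rotation fields on $\sn$, so that $\sum X_\alpha^2$ is the spherical Laplacian $\Delta$. Since $\cF$ commutes with rotations,
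\[
\partial_\tau\Delta h=\cF'(h)[\Delta h]+\sum_\alpha\cF''(h)[X_\alpha h,X_\alpha h]\leq\cF'(h)[\Delta h]+C(1+\tr W).
\]
Here we used \eqref{semi} together with $|X_\alpha h|\leq b$ and $|\nabla X_\alpha h|\leq C(1+\tr W)$. The linear operator $\cF'(h)$ is elliptic. Its zeroth order coefficient is bounded, because $h^{\pm1}$, $y$ and $W^{-1}$ are bounded. Since $\tr W=\Delta h+(n-1)h$, the maximum principle gives $\tr W\leq Ce^{C\tau}$. Hence the principal curvatures have a positive lower bound on bounded time intervals. Together with Step 1 this shows that $T=\infty$.

{\it Step 3: convergence.} By \eqref{first} and \eqref{flow}, $\frac d{d\tau}\gamma_n(K_\tau)=\int\partial_\tau\log h\,d\omega=0$. By \eqref{D} and \eqref{basic},
\[
\frac d{d\tau}D(K_\tau)=\int|x|^2\partial_\tau\log h\,d\omega=-\int h^{-1-m}R(y,\nabla|x|^2)\,d\omega=-2\int h^{1-m}|y|^2d\omega.
\]
By Lemma~\ref{poin}, $D(K_\tau)\to0$, and so $K_\tau\to r(K)B$. By Step 1 the radial functions converge in $C^\infty$. The limit has positive curvature, so the support functions also converge in $C^\infty$.
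\end{proof}

\section{The isoperimetric inequality}\label{SecI}

\begin{lem}\label{stab}
There is $c=c(n,a,b)>0$ such that every $K\in\cS(a,b)$ satisfies
\[
|S_{2,\gamma_n,K}|\geq\sigma_2(r(K))+cD(K)^2.
\]
\end{lem}
\begin{proof}
Use the flow with $m=1$ and put $w=h^{-2}$. Then $\nabla w+2wy=0$, and the velocity is $\xi=\partial_\tau\log h=-\frac12\Delta_Kw$. By \eqref{dots}, the symmetry of $\cA_2$, and \eqref{boch} with $\eta=w$,
\begin{align*}
\frac d{d\tau}|S_{2,\gamma_n,K_\tau}|&=\int w\,\cA_2\xi\,d\omega=\int\xi\,\cA_2w\,d\omega\\
&=\frac12\int R(\nabla w,\nabla\cA_2w)\,d\omega=-\frac12\int\tr(RN_wRN_w)\,d\omega.
\end{align*}
Let $Y=\int|y|^2d\omega$. Since $\int\Delta_Kw\,d\omega=0$, we have
\[
\int\tr(RN_w)\,d\omega=\int h^2y\cdot\nabla w\,d\omega=-2Y.
\]
The Cauchy-Schwarz inequality and \eqref{mass} therefore give
\[
\frac d{d\tau}|S_{2,\gamma_n,K_\tau}|\leq-\frac{2Y^2}{n(n-1)}.
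\]
Now $\frac d{d\tau}D=-2Y$ by \eqref{dD}, and $D\leq CY$ by Lemma~\ref{poin}. So the right side is at most $c\frac d{d\tau}D^2$. Integrate over $[0,\infty)$ and use Theorem~\ref{Flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Iso}]
By approximation, Lemma~\ref{stab} holds for each $K\in\kno$ with some $c>0$. This proves the case $p=2$, including the equality statement. For $p>2$ and $r=r(K)$, H\"older's inequality gives
\[
\sigma_p(r)^{2/p}\sigma_0(r)^{1-2/p}=\sigma_2(r)\leq|S_{2,\gamma_n,K}|\leq|S_{p,\gamma_n,K}|^{2/p}\big(\sigma_0(r)-D(K)\big)^{1-2/p}.
\]
This proves \eqref{iso}, and equality forces $D(K)=0$.

Let $1\leq p<2$ and consider the strip $P=\{|x_1|\leq t\}$. Its $L_p$-Gaussian surface area is $s_p=\sqrt{2/\pi}\,t^{1-p}e^{-t^2/2}$. Put $r=r(P)\geq t$. As $t\to\infty$, integration by parts in the two Gaussian tails gives
\[
1-\gamma_n(P)=s_2\,(1+O(t^{-2})),\qquad1-\gamma_n(rB)=\sigma_2(r)(1+O(t^{-2})).
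\]
The left sides are equal. Hence $r^2=t^2+2(n-1)\log t+O(1)$, and
\[
\frac{\sigma_p(r)}{s_p}=\Big(\frac rt\Big)^{2-p}(1+O(t^{-2}))=1+(2-p)(n-1)\frac{\log t}{t^2}+O(t^{-2}).
\]
This exceeds $1$ for large $t$. As $s\to\infty$, the Gaussian volume and the $L_p$-Gaussian surface area of the cylinder $P\cap\{x_2^2+\dots+x_n^2\leq s^2\}$ converge to those of $P$. So \eqref{iso} fails for some bodies containing $tB$, with $t$ arbitrarily large.
\end{proof}

\section{The Brunn-Minkowski inequality}\label{SecB}

\subsection{The optimal second variation}
Let $p\geq1$, $K\in\cS(a,b)$ and $\eta\in C^\infty(\sn)$. For small $|t|$,
\begin{equation}\label{path}
h_t=h(1+pt\eta)^{1/p}
\end{equation}
is the support function of a smooth body $K^t$ of positive curvature. Put $\mu_t=S_{p,\gamma_n,K^t}$. By \eqref{first}, $\frac d{dt}\gamma_n(K^t)=\int\eta h^pd\mu_t$. Hence, by \eqref{dots},
\begin{equation}\label{second}
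\frac d{dt}\Big|_{t=0}\gamma_n(K^t)=\int\eta\,d\omega,\qquad\frac{d^2}{dt^2}\Big|_{t=0}\gamma_n(K^t)=Q_p(\eta):=\int\eta\,\cA_p\eta\,d\omega.
\end{equation}

\begin{lem}\label{opt}
Let $p>1$. There are a unique $\eta\in C^\infty(\sn)$ and a unique constant $\Lambda(K)$ such that
\begin{equation}\label{EL}
\cA_p\eta=\Lambda(K),\qquad\int\eta\,d\omega=1.
\end{equation}
They depend smoothly on $h\in C^{2,\alpha}(\sn)$, $0<\alpha<1$. For all $\zeta\in C^\infty(\sn)$,
\begin{equation}\label{best}
Q_p(\zeta)\leq\Lambda(K)\Big(\int\zeta\,d\omega\Big)^2,
\end{equation}
with equality for $\zeta=\eta$. Finally, $\Lambda(rB)=(n-p-r^2)/\sigma_0(r)$.
\end{lem}
\begin{proof}
If $\int\zeta\,d\omega=0$, then $Q_1(\zeta)\leq0$ by \eqref{second} and log-concavity. So
\begin{equation}\label{neg}
Q_p(\zeta)\leq-(p-1)\int\zeta^2d\omega\qquad\text{whenever }\int\zeta\,d\omega=0.
\end{equation}
The map $(\zeta,\ell)\mapsto(\cA_p\zeta-\ell,\int\zeta\,d\omega)$ from $C^{2,\alpha}\times\mathbb R$ to $C^\alpha\times\mathbb R$ is Fredholm of index zero. It is injective by elliptic regularity and \eqref{neg}, and is therefore invertible. This gives existence, uniqueness and smooth dependence.

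Write a general $\zeta$ as $s\eta+\zeta_0$ with $\int\zeta_0\,d\omega=0$. Then $Q_p(\zeta)=s^2\Lambda(K)+Q_p(\zeta_0)$, which gives \eqref{best}. For $K=rB$, the constant $1/\sigma_0(r)$ solves \eqref{EL}.
\end{proof}

\subsection{Monotonicity along the flow}

\begin{thm}[\bf Evolution of $\Lambda$]\label{Mon}
Let $p>1$ and let $K_\tau$ solve \eqref{flow}. At a given time let $\eta$ solve \eqref{EL}, and write $z=\nabla\eta$ and $N=N_\eta$. Then
\[
\frac d{d\tau}\Lambda(K_\tau)=2\int h^{-1-m}J_m\,d\omega,
\]
where
\begin{align*}
J_0={}&\tr(RNRNR)+\tr(RNRN)+(p-1)|Rz|^2+(p-3)R(z,z)\\
&+h^2\big(2|z+\tfrac32\eta y|^2+(p-\tfrac52)\eta^2|y|^2\big),\\[2pt]
J_1={}&\tr(RNRNR)+(RNRNR)(y,y)+(p-1)\big(|Rz|^2+R(y,z)^2\big)-R(z,z)\\
&+h^2\big(|z|^2+4\eta\,y\cdot z+(p+2)\eta^2|y|^2\big).
\end{align*}
\end{thm}
\begin{proof}
It is enough to consider a time $\tau_0>0$. Let $K=K_{\tau_0}$, $h=h_K$ and $\ell=\Lambda(K)$. Let $K^t$ be given by \eqref{path}. Quantities belonging to $K^t$ carry the index $t$, and dots denote derivatives at $t=0$. By \eqref{dots} and \eqref{EL},
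\begin{equation}\label{mudot}
\dot\mu=\ell\mu_0 .
\end{equation}
Put $j=p-1-m$ and $U_t=h_t^jG_t$. This is the velocity of $h^p/p$ when the flow is started at $K^t$. By \eqref{G}, for every smooth $\zeta$,
\begin{equation}\label{weak}
\int\zeta U_t\,d\mu_t=-\int h_t^jR_t(y_t,\nabla\zeta)\,d\mu_t.
\end{equation}

{\it Step 1: reduction to $\ddot U$.} Let $g(\tau,t)$ be the Gaussian volume of the body with support function $(h_{K_\tau}^p+pt\eta h^p)^{1/p}$. By \eqref{second} and \eqref{best}, for $\tau$ near $\tau_0$,
\[
\Lambda(K_\tau)\geq\frac{\partial_t^2g(\tau,0)}{(\partial_tg(\tau,0))^2},
\]
with equality at $\tau_0$. So the two sides have the same derivative at $\tau_0$. We have $\partial_tg(\tau_0,0)=1$ and $\partial_\tau g(\tau_0,t)=\int U_0\,d\mu_t$.

Taking $\zeta=1$ in \eqref{weak} gives $\int U_t\,d\mu_t=0$ for all $t$. Differentiating this identity once and twice, and using \eqref{mudot}, we obtain in turn
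\[
\int U_0\,d\dot\mu=0,\qquad\int\dot U\,d\mu_0=0,\qquad\int U_0\,d\ddot\mu=-\int\ddot U\,d\mu_0.
\]
The first and third left sides are $\partial_t\partial_\tau g$ and $\partial_t^2\partial_\tau g$ at $(\tau_0,0)$. Hence
\begin{equation}\label{step1}
\frac d{d\tau}\Big|_{\tau_0}\Lambda(K_\tau)=-\int\ddot U\,d\mu_0.
\end{equation}

{\it Step 2: computation of $\ddot U$.} The first two derivatives of $\log h_t$ are $\eta$ and $-p\eta^2$. Thus $\dot y=z$ and $\ddot y=-2p\eta z$, and the first two derivatives of $R_t^{-1}$ are
\[
N\qquad\text{and}\qquad-2p\eta N-2(p-1)z\otimes z.
\]
For a quantity $f_t$, write $\cD f=\ddot f+2p\eta\dot f$. Then $\cD(fk)=f\cD k+k\cD f+2\dot f\dot k$, and
\[
\cD y=0,\qquad\cD(h^2)=2(p+2)\eta^2h^2,\qquad\cD R=2RNRNR+2(p-1)Rz\otimes Rz.
\]
Since $\dot R=-RNR$, the expression \eqref{G} for $G$ gives
\begin{equation}\label{DG}
\begin{split}
-\tfrac12\cD G={}&\tr(RNRNR)+(p-1)|Rz|^2\\
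&+m\big[(RNRNR)(y,y)+(p-1)R(y,z)^2+R(z,z)-2(RNR)(y,z)\big]\\
&+h^2\big(|z|^2+4\eta\,y\cdot z+(p+2)\eta^2|y|^2\big).
\end{split}
\end{equation}
Also, since $p-j=1+m$,
\begin{equation}\label{Udd}
\ddot U=h^j\big(\ddot G+2j\eta\dot G+j(j-p)\eta^2G\big)=h^j\big(\cD G-(1+m)(2\eta\dot G+j\eta^2G)\big).
\end{equation}

{\it Step 3: integration by parts.} Take $\zeta=2\eta-jt\eta^2$ in \eqref{weak} and differentiate at $t=0$. The terms containing $\dot\mu$ cancel, by \eqref{mudot} and \eqref{weak} at $t=0$. On the right side the two terms containing $j\eta R(y,z)$ cancel as well. What remains is
\begin{equation}\label{ibp}
\int h^j(2\eta\dot G+j\eta^2G)\,d\mu_0=2\int h^j\big((RNR)(y,z)-R(z,z)\big)d\mu_0.
\end{equation}
Since $h^j\mu_0=h^{-1-m}\omega$, formulas \eqref{step1}, \eqref{Udd} and \eqref{ibp} give
\begin{equation}\label{pre}
\frac12\frac{d\Lambda}{d\tau}=\int h^{-1-m}\Big(-\tfrac12\cD G+(1+m)\big((RNR)(y,z)-R(z,z)\big)\Big)d\omega.
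\end{equation}
For $m=1$ the terms $(RNR)(y,z)$ in \eqref{DG} and \eqref{pre} cancel, and we obtain $J_1$.

For $m=0$, multiply \eqref{boch} by $h^{-1}$ and integrate. Since $\cA_2\eta=\ell+(p-2)\eta$ and $\nabla h^{-1}=-h^{-1}y$, we find
\[
\int h^{-1}(RNR)(y,z)\,d\omega=\int h^{-1}\big(\tr(RNRN)+(p-2)R(z,z)+h^2(|z|^2+2\eta\,y\cdot z)\big)d\omega.
\]
Insert this in \eqref{pre}. The coefficient of $R(z,z)$ becomes $p-3$, and the factor of $h^2$ becomes $2|z|^2+6\eta\,y\cdot z+(p+2)\eta^2|y|^2$. Completing the square gives $J_0$.
\end{proof}

\begin{thm}[\bf Local inequality]\label{Loc}
Suppose that $p\geq3$, or that $2<p<3$ and $a\geq(p-2)^{-1/2}$. There is $c=c(n,p,a,b)>0$ such that, for $K\in\cS(a,b)$ and $r=r(K)$,
\[
\Lambda(K)\leq\frac{n-p-r^2}{\sigma_0(r)}-cD(K).
\]
\end{thm}
\begin{proof}
Below, $c$ and $C$ are positive constants depending only on $n,p,a,b$. Since $R>0$, the matrix $RNRNR$ is positive semidefinite and $\tr(RNRN)\geq0$.

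If $p\geq3$, use the flow with $m=0$. Every term of $J_0$ is nonnegative, and
\[
J_0\geq(p-1)|Rz|^2+(p-\tfrac52)h^2\eta^2|y|^2.
\]
If $2<p<3$, use the flow with $m=1$. Along the flow $(p-2)h^2\geq1$, so
\[
R(z,z)\leq\frac p2|Rz|^2+\frac1{2p}|z|^2\leq\frac p2|Rz|^2+\frac{p-2}{2p}h^2|z|^2.
\]
Therefore
\[
J_1\geq\frac{p-2}2|Rz|^2+h^2\Big(\frac{p+2}{2p}|z|^2+4\eta\,y\cdot z+(p+2)\eta^2|y|^2\Big).
\]
The last bracket is positive definite in $(z,\eta y)$, because $(p+2)^2>8p$. In both cases
\[
\frac d{d\tau}\Lambda(K_\tau)\geq c\int(|Rz|^2+\eta^2|y|^2)\,d\omega.
\]

By \eqref{EL} and \eqref{mass}, the mean of $\eta$ is $\bar\eta=1/|\omega|\geq1/n$. Since $|y|\leq b/a$, Lemma~\ref{poin} gives
\[
\frac1{n^2}\int|y|^2d\omega\leq2\int\big(\eta^2+(\eta-\bar\eta)^2\big)|y|^2d\omega\leq C\int(|Rz|^2+\eta^2|y|^2)\,d\omega.
\]
In view of \eqref{dD}, the function $\Lambda(K_\tau)+cD(K_\tau)$ is nondecreasing for a suitable $c$. By Theorem~\ref{Flow} and Lemma~\ref{opt}, its limit is $\Lambda(rB)=(n-p-r^2)/\sigma_0(r)$.
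\end{proof}

\subsection{Proof of Theorem~\ref{BM}}
Write $K_\lambda=(1-\lambda)\cdot K+_p\lambda\cdot L$, and put
\[
f(\lambda)=\frac1p\,r(K_\lambda)^p,\qquad g(\lambda)=\gamma_n(K_\lambda).
\]
The derivative of $\gamma_n(rB)$ with respect to $r^p/p$ is $\sigma_p(r)$.

First let $K,L\in\cS(a,b)$, with $a$ as in Theorem~\ref{Loc}. Then $K_\lambda\in\cS(a,b)$, because $W>0$ holds exactly when the $p$-homogeneous function $h^p$ has positive definite Hessian on $\rn\setminus\{o\}$. With $r=r(K_\lambda)$ we have
\[
g'=\sigma_p(r)f',\qquad g''=\sigma_p(r)f''+\frac{n-p-r^2}{\sigma_0(r)}(g')^2.
\]
Near each $\lambda$ the family has the form \eqref{path}. So $g''\leq\Lambda(K_\lambda)(g')^2$ by \eqref{best}, and Theorem~\ref{Loc} gives
\begin{equation}\label{fpp}
f''(\lambda)\leq-cD(K_\lambda)f'(\lambda)^2,\qquad c=c(n,p,a,b)>0.
\end{equation}
In particular $f$ is concave.

For general $K,L$, take approximations $K_i,L_i$ in a fixed class $\cS(a,b)$, with $a$ as in Theorem~\ref{Loc}. The corresponding functions $f_i$ converge to $f$. Hence $f$ is concave, which is \eqref{main}.

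Equality clearly holds in the stated cases. Conversely, suppose that it holds for one $\lambda\in(0,1)$. Then $f$ is affine, with slope $\kappa$, say. If $\kappa=0$, then $K=L$ by Lemma~\ref{strict}. Let $\kappa\neq0$. By concavity, $f_i'\to\kappa$ locally uniformly in $(0,1)$. Integrate \eqref{fpp} for $f_i$ over $[s,t]\subset(0,1)$ and let $i\to\infty$. This gives $\kappa^2\int_s^tD(K_\lambda)\,d\lambda=0$. By continuity $D(K)=D(L)=0$, so both bodies are centered balls.

Finally let $1\leq p<2$. By Section~\ref{SecI} there is a body $K$ which violates \eqref{iso} and contains any prescribed ball. Suppose that \eqref{main} held for $K$ and $L=sB$, for all large $s$. Differentiation at $\lambda=0$ would give
\[
s^p|S_{p,\gamma_n,K}|-|\omega_K|\geq\sigma_p(r(K))\,(s^p-r(K)^p).
\]
Letting $s\to\infty$ yields \eqref{iso}, a contradiction. \qed

\subsection{Ehrhard's inequality as a limit}\label{SubE}
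Fix $p\geq3$. Let $A_0,A_1\subset\mathbb R^k$ be convex bodies and $A_\lambda=(1-\lambda)A_0+\lambda A_1$. For $T>0$ put
\[
g_\lambda(x)=T-T^2\operatorname{dist}(x,A_\lambda)=\min_{|\xi|\leq T^2}\big(T+h_{A_\lambda}(\xi)-\xi\cdot x\big).
\]
For $g=g_\lambda+\text{constant}$ and $l$ large, the set
\[
K_l(g)=\{(x,x')\in\mathbb R^k\times\mathbb R^l:|x'|\leq\sqrt l+g(x)\}
\]
belongs to $\mathcal K_o^{k+l}$. By the central limit theorem, $|x'|-\sqrt l$ is asymptotically normal with mean $0$ and variance $\frac12$. Hence, as $l\to\infty$,
\[
\gamma_{k+l}(K_l(g))\to I(g):=\int_{\mathbb R^k}\Phi(\sqrt2g)\,d\gamma_k,\qquad r(K_l(g))=\sqrt l+\frac{\Phi^{-1}(I(g))}{\sqrt2}+o(1).
\]
For $|\xi|\leq T^2$ and a unit vector $e\in\mathbb R^l$ we have $h_{K_l(g_i)}(\xi,e)\leq\sqrt l+T+h_{A_i}(\xi)$, $i=0,1$. The $p$-mean of two numbers of the form $\sqrt l+O(1)$ exceeds their arithmetic mean by $O(l^{-1/2})$. So for $\varepsilon>0$ and large $l$,
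\[
(1-\lambda)\cdot K_l(g_0)+_p\lambda\cdot K_l(g_1)\subset K_l(g_\lambda+\varepsilon).
\]
Apply \eqref{main}, and let $l\to\infty$ and then $\varepsilon\to0$. We get
\[
\Phi^{-1}(I(g_\lambda))\geq(1-\lambda)\Phi^{-1}(I(g_0))+\lambda\Phi^{-1}(I(g_1)).
\]
As $T\to\infty$ we have $I(g_\lambda)\to\gamma_k(A_\lambda)$, and Ehrhard's inequality for $A_0,A_1$ follows.

\section{Uniqueness of solution}\label{SecU}

Let $p>1$, and let $K$ be a weak solution for a finite measure $\mu$. By \eqref{logc} and the convexity of $s^p$, every convex body $L\ni o$ satisfies
\begin{equation}\label{wk}
\gamma_n(K)\log\frac{\gamma_n(L)}{\gamma_n(K)}\leq\int(h_L-h_K)h_K^{p-1}d\mu\leq\frac1p\int(h_L^p-h_K^p)\,d\mu.
\end{equation}
For bodies in $\kno$ the next lemma is contained in \cite{Liu}.

\begin{lem}\label{same}
For $p>1$, two weak solutions for $\mu$ with the same Gaussian volume coincide.
\end{lem}
\begin{proof}
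Let $K,L$ be the solutions. Applying \eqref{wk} in both directions gives $\int h_K^pd\mu=\int h_L^pd\mu$. Applying \eqref{wk} to $K$ and $\frac12\cdot K+_p\frac12\cdot L$ then shows that this combination has Gaussian volume at most $\gamma_n(K)$. By Lemma~\ref{strict}, $K=L$.
\end{proof}

Consequently a weak solution is invariant under every orthogonal map that preserves $\mu$. If $\mu$ is even, then $K=-K$, and so $K\in\kno$. Also, a convex body with the origin on its boundary lies in a half-space of measure $\frac12$ and has Gaussian volume less than $\frac12$. This justifies the remark before Theorem~\ref{Uni}.

\begin{lem}[\bf Minkowski inequality]\label{mink}
Let $K$ be a weak solution for $\mu$, and let $r=r(K)$.

\noindent{\rm(1)} If $p\geq2$, then $|\mu|\geq\sigma_p(r)$.

\noindent{\rm(2)} If $p\geq3$, then every convex body $L\ni o$ satisfies
\[
\int(h_L^p-h_K^p)\,d\mu\geq\sigma_p(r)\,(r(L)^p-r^p).
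\]
\end{lem}
\begin{proof}
Suppose that convex bodies $L_t\ni o$ satisfy $h_{L_t}^p=h_K^p+tf$ and $r(L_t)^p\geq r^p+\kappa t$ for small $t>0$. With $L=L_t$, the left side of \eqref{wk} is at least $t\kappa\sigma_p(r)/p+o(t)$. Hence $\int f\,d\mu\geq\kappa\sigma_p(r)$.

For (1), take $f=1$. Then $L_t\in\kno$ for $t>0$. By \eqref{first} and Theorem~\ref{Iso},
\[
\frac d{dt}r(L_t)^p=\frac{|S_{p,\gamma_n,L_t}|}{\sigma_p(r(L_t))}\geq1,
\]
so we may take $\kappa=1$. For (2), take $f=h_L^p-h_K^p$. By continuity, \eqref{main} holds for all convex bodies containing the origin. So we may take $\kappa=r(L)^p-r^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Uni}]
Apply Lemma~\ref{mink}(2) to $(K,L)$ and to $(L,K)$, and add the two inequalities:
\[
0\geq\big(\sigma_p(r(K))-\sigma_p(r(L))\big)\big(r(L)^p-r(K)^p\big).
\]
The function $\sigma_p$ is strictly decreasing on $\{r>0:r^2\geq n-p\}$. Hence $r(K)=r(L)$, and $K=L$ by Lemma~\ref{same}.

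If $p<n$, then $\sigma_p$ has a strict maximum at $\sqrt{n-p}$. So there are two distinct centered balls, with radii arbitrarily close to $\sqrt{n-p}$, which have the same $L_p$-Gaussian surface area measure.
\end{proof}

\section{Existence of weak solution}\label{SecE}

Let $p>1$, and let $\mu$ be finite and not concentrated on a closed hemisphere. We use the variational problem of \cite{HXZ,Liu} at every level of the Gaussian volume. Put
\[
\phi(K)=\int h_K^p\,d\mu,\qquad c_0=\min_{u\in\sn}\int(u\cdot v)_+^p\,d\mu(v)>0.
\]
For a convex body $K\ni o$ we have
\begin{equation}\label{coer}
\phi(K)\geq c_0\max_{x\in K}|x|^p\geq c_0\,r(K)^p.
\end{equation}

\begin{lem}\label{curve}
For each $r>0$, the functional $\phi$ has a unique minimizer $K_r$ among convex bodies $K\ni o$ with $r(K)\geq r$. It satisfies $r(K_r)=r$ and is a weak solution for $\theta(r)\mu$, where $\theta(r)=|\omega_{K_r}|/\phi(K_r)$. The function $\theta$ is positive and continuous.
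\end{lem}
\begin{proof}
A minimizer exists by \eqref{coer} and the Blaschke selection theorem; the limit has interior points because its Gaussian volume is positive. Every minimizer has Gaussian radius $r$, since otherwise it could be shrunk. The $L_p$-midpoint of two minimizers has the same value of $\phi$. If they were distinct, Lemma~\ref{strict} would make it a minimizer of Gaussian radius greater than $r$. So the minimizer is unique.

Let $r_i\to r$. The bodies $K_{r_i}$ are uniformly bounded, by \eqref{coer} and $\phi(K_{r_i})\leq|\mu|r_i^p$. For $\varepsilon>0$ and large $i$, the body $(1+\varepsilon)K_r$ is admissible at the level $r_i$. Hence every limit point of $K_{r_i}$ is a minimizer at the level $r$, and so equals $K_r$. By \eqref{mass}, $\theta$ is continuous. It is positive because $K_r$ has interior points.

Write $h=h_{K_r}$ and $S=S_{\gamma_n,K_r}$. Let $g\geq0$ be continuous and let $\kappa<\int g\,dS/\int h\,dS$. For small $t>0$ the function $f_t=h+t(g-\kappa h)$ is nonnegative, and $[f_t]$ is admissible by \eqref{first}. Thus
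\[
\phi(K_r)\leq\phi([f_t])\leq\int f_t^p\,d\mu,
\]
and so $\int(g-\kappa h)h^{p-1}d\mu\geq0$. Letting $\kappa$ increase to its bound gives
\[
\theta(r)\int gh^{p-1}d\mu\geq\int g\,dS.
\]
Hence $\theta(r)h^{p-1}\mu-S$ is a nonnegative measure. The integral of $h$ against it is zero by the definition of $\theta$, so it is concentrated on $\{h=0\}$. On that set it equals $-S\leq0$. Therefore it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exi}]
Lemma~\ref{mink}(1) gives $\theta(r)|\mu|\geq\sigma_p(r)$. By \eqref{D} and \eqref{coer}, $\theta(r)\leq\sigma_0(r)/(c_0r^p)$. Thus
\[
\frac{\sigma_p(r)}{|\mu|}\leq\theta(r)\leq\frac{\sigma_p(r)}{c_0}.
\]
It follows that $\theta(r_\pm)\geq1$. Since $p<n$, it also follows that $\theta(r)\to0$ as $r\to0$ and as $r\to\infty$. So $\theta$ takes the value $1$ in $(0,r_-]$ and in $[r_+,\infty)$, and Lemma~\ref{curve} provides $K_-$ and $K_+$.

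If $r_-<r(K)<r_+$, then $\sigma_p(r(K))>|\mu|$, so $K$ is not a weak solution by Lemma~\ref{mink}(1). For $p\geq3$ the solution $K_+$ is unique by Theorem~\ref{Uni}, since $r_+^2\geq n-p$.

Finally, by Lemma~\ref{same}, a weak solution for a uniform measure is invariant under all rotations. It is therefore a centered ball $rB$, and the measure has mass $\sigma_p(r)\leq M_{n,p}$.
\end{proof}

\end{document}
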